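\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newdefinition{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\sub}{\preceq_{\K}}
\newcommand{\rest}{\restriction}
\newcommand{\gaS}{\operatorname{ga-S}}
\DeclareMathOperator{\tp}{ga-tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LS}{LS}

\begin{document}

\begin{frontmatter}

\title{The Union of Saturated Models in Superstable Abstract Elementary Classes, without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

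\begin{abstract}
We give a short proof of VanDieren's theorem on chains of saturated models in superstable abstract elementary classes. The proof uses neither towers nor the uniqueness of limit models. It also shows that the three hypotheses which that theorem makes at $\mu^+$ (superstability, symmetry, and no maximal models) can be deleted.

\begin{theorem}\label{main}
Let $\K$ be an abstract elementary class with amalgamation and joint embedding, and let $\mu\geq\LS(\K)$. If $\K$ is $\mu$-superstable, then every increasing chain of $\mu^+$-saturated models in $\K_{\geq\mu^+}$ has a $\mu^+$-saturated union.
\end{theorem}

We deduce this from a statement about a single saturated model.

\begin{theorem}\label{realize}
Let $\K$ be as in Theorem \ref{main}, and work in its monster model. Suppose that $N\in\K_\mu$ is universal over $N_0\in\K_\mu$ and that $p\in\gaS(N)$ does not $\mu$-split over $N_0$. Then $p$ is realized in every $\mu^+$-saturated model that contains $N_0$, whether or not that model contains $N$.
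\end{theorem}

As a by-product, $\mu$-superstability implies $\mu$-symmetry in these classes.
\end{abstract}

\begin{keyword}
saturated models \sep abstract elementary classes \sep superstability \sep splitting \sep minimal types
\MSC[2020] 03C48 \sep 03C45 \sep 03C50
\end{keyword}

\end{frontmatter}

For a superstable first-order theory, saturation is preserved by unions of chains (\cite{Ha} and \cite[Theorem III.3.11]{Sh-c}), and this property characterizes superstability \cite{AG}. VanDieren \cite[Theorem 1]{Va-union} proved a local version for abstract elementary classes (AECs). She obtained the conclusion of Theorem \ref{main} under the further assumptions that $\K$ is $\mu^+$-superstable, has $\mu^+$-symmetry, and has no maximal models of cardinality $\mu^+$.

Her argument has three parts. Symmetry implies that reduced towers are continuous \cite{Va-sym}. Together with the theory of relatively full towers, this gives the uniqueness of limit models of cardinality $\mu^+$ \cite{GVV}. A directed system of such limit models then produces the required realization of a type \cite[Theorem 22]{Va-union}. Vasey \cite{V-spectrum} later simplified the first two parts, and Beard \cite{Be} extended them to more general independence relations; both authors still work with towers. For tame classes there are proofs by independence calculus and by averages, due to Boney and Vasey \cite{BV}, and in that setting symmetry is known to follow from superstability \cite{VV}.

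The proof given here replaces all three parts by one argument about types over models of cardinality $\mu$. A non-splitting type $p$ determines a notion of \emph{large} subset in each saturated model that contains its base. By superstability, a type with a large set of realizations extends to a minimal type of this kind. Two embeddings of a saturated model into itself then show that every such minimal type agrees with $p$. Apart from the monster model, we quote only two textbook results without proof: universal extensions exist, and saturated models are model-homogeneous.

The closest earlier work is \cite[Section 3]{V-frames}. There Vasey calls a good frame \emph{decent} if it satisfies the analogue of Theorem \ref{realize}, a condition that he extracts from \cite[II.8.5]{Sh-AEC}. He proves that decency is equivalent to the preservation of saturation under unions in the successor cardinal, and he leaves open whether these properties always hold. So the reduction of Theorem \ref{main} to Theorem \ref{realize} is a known idea, and our contribution is the proof of Theorem \ref{realize}. Passing to a minimal type among those with many realizations is also an old device. It goes back to Morley's construction of indiscernibles \cite{Mo}, and for AECs to Shelah's minimal types \cite{Sh394}; see also \cite{Ba}.

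Section \ref{sec:background} collects the standard material. Section \ref{sec:large} introduces large sets and minimal types. Theorem \ref{realize} is proved in Section \ref{sec:realize} and Theorem \ref{main} in Section \ref{sec:union}. Section \ref{sec:symmetry}, on which the two theorems do not depend, derives symmetry.

\section{Background}\label{sec:background}

Throughout, $\K$ is an AEC with amalgamation and joint embedding, and $\mu\geq\LS(\K)$. We assume that $\K$ has a model of cardinality $\mu^+$, since otherwise the theorems say nothing. All models are $\K$-submodels of a monster model $\C$, isomorphisms between them extend to automorphisms of $\C$, and Galois types over $A$ are orbits of elements under $\Aut_A(\C)$.\footnote{If $\K$ has a maximal model, that model serves as $\C$. Every model embeds in it by joint embedding, and isomorphisms between its $\K$-submodels extend to automorphisms by amalgamation.} By coherence, $A\subseteq B$ implies $A\sub B$ for models $A$ and $B$. For a type $q$ and a set $X$, we write $q(X)$ for the set of realizations of $q$ in $X$.

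Call a model \emph{small} if it has cardinality $\mu$. A model in $\K_{\geq\mu^+}$ is \emph{$\mu^+$-saturated} if it realizes every type over each of its small submodels. A small extension $A'$ of a small model $A$ is \emph{universal over $A$} if every small extension of $A$ embeds in $A'$ over $A$. By amalgamation, $A'$ is then universal over every small submodel of $A$. A \emph{universal chain} is an increasing continuous chain of small models in which $A_{i+1}$ is always universal over $A_i$. The union of a universal chain $\langle A_i\mid i<\delta\rangle$, with $\delta<\mu^+$ a limit ordinal, is a \emph{limit model} (over $A_0$).

Let $A_0\sub A$ be small. A type $q\in\gaS(A)$ \emph{does not $\mu$-split over $A_0$} if $f(q\rest A_1)=q\rest A_2$ whenever $A_0\sub A_1,A_2\sub A$ and $f:A_1\cong_{A_0}A_2$. This property persists when we restrict $q$ or enlarge $A_0$. From now on we omit the $\mu$ from ``$\mu$-split''.

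\begin{definition}\label{ss}
$\K$ is \emph{$\mu$-superstable} if the following hold.
\begin{enumerate}
\item (Stability) $|\gaS(A)|\leq\mu$ for every small $A$.
\item If $\delta<\mu^+$ is a limit ordinal and $\langle A_i\mid i<\delta\rangle$ is a universal chain of limit models, then for each $q\in\gaS(\bigcup_{i<\delta}A_i)$ there is $i<\delta$ such that $q$ does not split over $A_i$.
\end{enumerate}
\end{definition}

This asks no more than the definition in \cite{Va-union}. We assume from here on that $\K$ is $\mu$-superstable. The three facts below are standard.

\begin{fact}\label{sat}
Let $C$ be small, and let $M$ be any $\mu^+$-saturated model containing $C$.
\begin{enumerate}
\item\label{univ} There is a small model universal over $C$, and hence a limit model over $C$.
\item\label{embed} Every set of cardinality at most $\mu^+$ is mapped into $M$ by some member of $\Aut_C(\C)$.
\item\label{shrink} There is a $\mu^+$-saturated $B$ of cardinality $\mu^+$ with $C\sub B\sub M$.
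\end{enumerate}
\end{fact}

\begin{proof}
Part (\ref{univ}) is \cite[II.1.16]{Sh-AEC}. By \cite[II.1.14]{Sh-AEC}, $M$ is $\mu^+$-model-homogeneous: every small extension of a small $A\sub M$ embeds in $M$ over $A$. For (\ref{embed}), cover the set by an increasing continuous chain of small models starting at $C$, and embed these models one after another. For (\ref{shrink}), use stability to build in $M$ a strictly increasing chain of small models of length $\mu^+$, starting at $C$, in which all types over each model are realized in the next. Let $B$ be its union.
\end{proof}

\begin{fact}[{\cite[Theorem 11.1]{Ba}}]\label{omega}
If $\langle A_n\mid n<\omega\rangle$ is an increasing chain of small models and $\langle q_n\in\gaS(A_n)\mid n<\omega\rangle$ is an increasing chain of types, then some type over $\bigcup_{n<\omega}A_n$ extends every $q_n$.
\end{fact}

\begin{proof}
Choose $c_n\models q_n$ and $h_n\in\Aut_{A_n}(\C)$ with $h_n(c_{n+1})=c_n$. Put $g_0=\id$ and $g_{n+1}=g_n\circ h_n$. The maps $g_n\rest A_n$ form an increasing chain, so their union extends to some $g\in\Aut(\C)$. Now $g^{-1}\circ g_n$ fixes $A_n$ and sends $c_n$ to $g^{-1}(c_0)$. Hence $g^{-1}(c_0)$ realizes every $q_n$.
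\end{proof}

The last fact restates the extension and uniqueness properties of non-splitting \cite[Section I.4]{Va-nomax}.

\begin{fact}\label{invariant}
Let $N$ be universal over $N_0$, both small, and suppose that $p\in\gaS(N)$ does not split over $N_0$. There are types $p_A\in\gaS(A)$, one for each small $A\supseteq N_0$, with the following properties.
\begin{enumerate}
\item\label{coherent} $p_N=p$, and $p_{A'}\rest A=p_A$ whenever $A\sub A'$.
\item\label{inv} $\sigma(p_A)=p_{\sigma(A)}$ for every $\sigma\in\Aut_{N_0}(\C)$.
\item\label{unique} $p_A$ does not split over $N_0$. If $N\sub A$, then $p_A$ is the only extension of $p$ to $A$ with this property.
\end{enumerate}
\end{fact}

\begin{proof}
Choose $f\in\Aut_{N_0}(\C)$ with $f(A)\sub N$, and set $p_A=f^{-1}(p\rest f(A))$. Since $p$ does not split over $N_0$, this is independent of $f$. Parts (\ref{coherent}) and (\ref{inv}) follow, and together they imply that $p_A$ does not split over $N_0$. If $q\in\gaS(A)$ extends $p$ and does not split over $N_0$, then $f(q)=q\rest f(A)=p\rest f(A)$, so $q=p_A$.
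\end{proof}

\section{Large Sets and Minimal Types}\label{sec:large}

For this section and the next, fix $N_0$, $N$ and $p$ as in Theorem \ref{realize}, together with the types $p_A$ of Fact \ref{invariant}. \emph{In these two sections every model is understood to contain $N_0$.} Let $\B$ be the collection of $\mu^+$-saturated models of cardinality $\mu^+$.

\begin{definition}
Let $B\in\B$. A set $X\subseteq B$ is \emph{large in $B$} if $p_C(X)\neq\emptyset$ for every small $C\sub B$.

Let $A$ be small. A type $q\in\gaS(A)$ is \emph{large} if $q(B)$ is large in $B$ for some $B\in\B$. A large type is \emph{minimal} if it has only one large extension to each small model containing its domain.
\end{definition}

In this definition $A$ need not lie in $B$, and different large types may be witnessed by different models $B$.

If $C\sub B$ is small, then $p_C(B)$ is large in $B$. Indeed, given a small $C'\sub B$, take a small $C''\sub B$ containing $C\cup C'$ and realize $p_{C''}$ in $B$. In particular, $B$ is large in itself.

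\begin{lemma}\label{pigeon}
If $X$ is large in $B$ and $A$ is small, then $q(X)$ is large in $B$ for some $q\in\gaS(A)$. Consequently, a large type has a large extension to every small model containing its domain.
\end{lemma}

\begin{proof}
Otherwise, for each $q\in\gaS(A)$ there is a small $C_q\sub B$ such that no element of $X$ realizes both $q$ and $p_{C_q}$. By stability, one small $C\sub B$ contains all the $C_q$. Take $a\in X$ realizing $p_C$. Then $a$ contradicts the choice of $C_q$ for $q=\tp(a/A)$.

For the second statement, apply the first to the set of realizations of the given type in a model which witnesses that it is large.
\end{proof}

\begin{lemma}\label{minimal}
Every large type extends to a minimal type.
\end{lemma}

\begin{proof}
Let $q_0\in\gaS(A_0)$ be a counterexample. By Lemma \ref{pigeon} we may assume that $A_0$ is a limit model. We build a universal chain of limit models $\langle A_n\mid n<\omega\rangle$ and an increasing chain of large types $q_n\in\gaS(A_n)$ such that $q_{n+1}$ splits over $A_n$.

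Given $q_n$, extend it to a large type $q'$ over a model universal over $A_n$. Since $q'$ is not minimal, it has two distinct large extensions to some small model $A'$. By the uniqueness in Fact \ref{invariant}(\ref{unique}), at least one of them splits over $A_n$. Extend that one to a large type $q_{n+1}$ over a limit model $A_{n+1}\supseteq A'$.

By Fact \ref{omega}, some type over $\bigcup_{n<\omega}A_n$ extends all the $q_n$. It splits over every $A_n$, contrary to superstability.
\end{proof}

Minimality will be used only through the next lemma.

\begin{lemma}\label{meet}
Let $q$ be minimal. For $l\in\{0,1\}$, let $X_l$ be a set of realizations of $q$ which is large in $B_l\in\B$. Then for every small $D$ there are $a_0\in X_0$ and $a_1\in X_1$ with $\tp(a_0/D)=\tp(a_1/D)$.
\end{lemma}

\begin{proof}
Take a small $A'$ containing $D$ and the domain of $q$. By Lemma \ref{pigeon} there are $q_l\in\gaS(A')$ with $q_l(X_l)$ large in $B_l$. Both types are large extensions of $q$, so $q_0=q_1$. Choose any $a_l\in q_l(X_l)$.
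\end{proof}

\section{Realizing Non-Splitting Types}\label{sec:realize}

Theorem \ref{realize} will follow once we identify the minimal types. We do this by applying Lemma \ref{meet} twice, each time after embedding a saturated model into itself.

\begin{proposition}\label{identify}
If $q\in\gaS(A)$ is minimal, then $q=p_A$.
\end{proposition}

\begin{proof}
Fix $B\in\B$ such that $X:=q(B)$ is large in $B$.

\begin{claim}\label{complement}
$B\setminus X$ is not large in $B$.
\end{claim}

\begin{proof}[Proof of Claim \ref{complement}]
Suppose that it is. Enumerate $B$ as $\{b_\alpha\mid\alpha<\mu^+\}$. For $\alpha<\mu^+$ we define small models $C_\alpha\sub B$ and $\K$-embeddings $\sigma_\alpha:C_\alpha\to B$, both increasing and continuous in $\alpha$, and elements $a_\alpha\in X$, so that
\begin{enumerate}
\item $C_0=N_0$ and $\sigma_0=\id_{N_0}$;
\item\label{generic} $a_\alpha\models p_{C_\alpha}$ and $a_\alpha,b_\alpha\in C_{\alpha+1}$;
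\item\label{parity} $\sigma_{\alpha+1}(a_\alpha)\in X$ if and only if $\alpha$ is even.
\end{enumerate}

At limit stages take unions. Suppose that $C_\alpha$ and $\sigma_\alpha$ are given. Since $X$ is large, we can choose $a_\alpha\in X$ and then $C_{\alpha+1}$ as in (\ref{generic}). Since both $X$ and $B\setminus X$ are large, we can choose a realization $c$ of $p_{\sigma_\alpha(C_\alpha)}$ which lies in $X$ if $\alpha$ is even and in $B\setminus X$ if $\alpha$ is odd.

Extend $\sigma_\alpha$ to $g\in\Aut_{N_0}(\C)$. By Fact \ref{invariant}(\ref{inv}), $g(a_\alpha)$ also realizes $p_{\sigma_\alpha(C_\alpha)}$. After composing $g$ with an automorphism fixing $\sigma_\alpha(C_\alpha)$, we may therefore assume that $g(a_\alpha)=c$. Take a small $E\sub B$ containing $\sigma_\alpha(C_\alpha)\cup\{c\}$. By Fact \ref{sat}(\ref{embed}), some $h\in\Aut_E(\C)$ maps $g(C_{\alpha+1})$ into $B$. Setting $\sigma_{\alpha+1}=(h\circ g)\rest C_{\alpha+1}$ completes the construction.

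Extend $\bigcup_{\alpha<\mu^+}\sigma_\alpha$ to $\sigma\in\Aut_{N_0}(\C)$. Every small submodel of $B$ is contained in $C_\alpha$ for all sufficiently large $\alpha$. So by (\ref{generic}), the subsets
\[
X_0=\{a_\alpha\mid\alpha\text{ even}\}\quad\text{and}\quad X_1=\{a_\alpha\mid\alpha\text{ odd}\}
\]
of $X$ are both large in $B$. By (\ref{parity}), every element of $X_0$ realizes $\sigma^{-1}(q)$ and no element of $X_1$ does. This contradicts Lemma \ref{meet} with $D=\sigma^{-1}(A)$.
\end{proof}

By the claim, there is a small $C\sub B$ such that every element of $p_C(B)$ realizes $q$. By Fact \ref{sat}(\ref{embed}), some $\tau\in\Aut_C(\C)$ maps $A\cup B$ into $B$. Take a small $C'\sub B$ containing $C\cup\tau(A)$, and put
\[
Y_0=p_C(\tau(B))\quad\text{and}\quad Y_1=p_{C'}(B).
\]
The set $Y_0$ is large in $\tau(B)\in\B$, and $Y_1$ is large in $B$. Both are contained in $p_C(B)$, so both consist of realizations of $q$. By Lemma \ref{meet}, some element of $Y_0$ has the same type over $\tau(A)$ as some element of $Y_1$.

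Since $\tau$ fixes $C$, the set $Y_0$ is the image of $p_C(B)$ under $\tau$, so its elements realize $\tau(q)$. The elements of $Y_1$ realize $p_{\tau(A)}=\tau(p_A)$. Therefore $\tau(q)=\tau(p_A)$, and so $q=p_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $M$ be a $\mu^+$-saturated model containing $N_0$. By Fact \ref{sat}(\ref{shrink}), there is $B\in\B$ with $B\sub M$. Lemma \ref{pigeon}, applied with $X=B$, gives a large type $q_0\in\gaS(N)$ which is realized in $B$. By Lemma \ref{minimal}, $q_0$ extends to a minimal type $q\in\gaS(A)$. By Proposition \ref{identify}, $q=p_A$. Hence $q_0=p_A\rest N=p$, and $p$ is realized in $M$.
\end{proof}

\section{Union of Saturated Models}\label{sec:union}

It remains to find a base for a given type inside one member of the chain. This is the usual first step, and it also opens the proof in \cite{Va-union}.

\begin{proof}[Proof of Theorem \ref{main}]
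Let $\langle M_i\mid i<\theta\rangle$ be an increasing chain of $\mu^+$-saturated models, with union $M$. Let $A\sub M$ be small and let $q\in\gaS(A)$. If $A$ is contained in some $M_i$, then $q$ is realized there. Otherwise $\theta$ is a limit ordinal with $\cf(\theta)\leq\mu$. Passing to a cofinal subchain, we may assume that $\theta\leq\mu$.

We build a universal chain of limit models $\langle N_i\mid i<\theta\rangle$ such that $N_i\sub M_i$ and $A\cap M_i\subseteq N_{i+1}$. By Fact \ref{sat}(\ref{univ}) and (\ref{embed}), each $M_i$ contains a limit model over each of its small submodels. Let $N_0$ be any limit model in $M_0$. Let $N_{i+1}\sub M_{i+1}$ be a limit model over a small model containing $N_i\cup(A\cap M_i)$. At limit stages take unions.

The model $N=\bigcup_{i<\theta}N_i$ is small and contains $A$. Extend $q$ to $p\in\gaS(N)$. By superstability, there is $i<\theta$ such that $p$ does not split over $N_i$. Since $N$ is universal over $N_i$ and $N_i\sub M_i$, Theorem \ref{realize} shows that $p$, and hence $q$, is realized in $M_i$.
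\end{proof}

\section{Symmetry}\label{sec:symmetry}

VanDieren \cite{Va-sym} used reduced towers to derive $\mu$-symmetry from the conclusion of Theorem \ref{main}. One can also derive it directly from Theorem \ref{realize}, by adapting the first-order argument that a finitely satisfiable type commutes with a definable one. The statement below is her definition of $\mu$-symmetry without its non-algebraicity assumptions, which we do not need.

\begin{corollary}\label{symmetry}
$\K$ has $\mu$-symmetry. That is, let $N\sub M_0\sub M$ be small, with $M_0$ a limit model over $N$ and $M$ universal over $M_0$. Suppose that $a\in M$, that $p=\tp(a/M_0)$ does not split over $N$, and that $r=\tp(b/M)$ does not split over $M_0$. Then there is a limit model $M^b$ over $M_0$ such that $b\in M^b$ and $\tp(a/M^b)$ does not split over $N$.
\end{corollary}

\begin{proof}
Fact \ref{invariant} gives types $p_A$ for $A\supseteq N$ and types $r_A$ for $A\supseteq M_0$. We build a universal chain of limit models $\langle C_\alpha\mid\alpha<\mu^+\rangle$ with $C_0=M_0$ and $b\models r_{C_\alpha}$ for all $\alpha$.

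Given $C_\alpha$, take a limit model $C'$ over $C_\alpha$ and a realization $b'$ of $r_{C'}$. Let $C_{\alpha+1}$ be the image of $C'$ under an automorphism which fixes $C_\alpha$ and sends $b'$ to $b$. At a limit stage $\delta$, superstability gives $\alpha<\delta$ such that $\tp(b/C_\delta)$ does not split over $C_\alpha$. The type $r_{C_\delta}$ does not split over $C_\alpha$ either, and the two types agree on $C_{\alpha+1}$. They are equal by Fact \ref{invariant}(\ref{unique}).

The union of the chain is $\mu^+$-saturated and contains $N$. Let $D$ be a limit model over $M_0$ with $b\in D$. By Theorem \ref{realize}, $p_D$ has a realization $a'$ in some $C_\alpha$. Choose $f\in\Aut_{M_0}(\C)$ with $f(a')=a$. Then $f(b)\models r_{f(C_\alpha)}$ and $b\models r_M$.

Let $b''$ realize $r_E$, where $E$ is small and contains $f(C_\alpha)\cup M$. We can move $f(b)$ to $b''$ over $f(C_\alpha)$, and then move $b''$ to $b$ over $M$. Both moves fix $M_0\cup\{a\}$. Composing them with $f$ gives $g\in\Aut_{M_0}(\C)$ with $g(a')=a$ and $g(b)=b$. Take $M^b=g(D)$. Then $\tp(a/M^b)=g(p_D)=p_{M^b}$, which does not split over $N$.
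\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{realize} uses the second clause of Definition \ref{ss} only in Lemma \ref{minimal}, and only for chains of length $\omega$. The proof of Theorem \ref{main} uses it once more, for a chain of length $\cf(\theta)$. No type over a model of cardinality $\mu^+$ occurs anywhere, which is why no stability or symmetry assumption at $\mu^+$ is needed.

Corollary \ref{symmetry} contains the downward transfer of symmetry in \cite[Theorem 2]{Va-union}. For the classes considered here, it also answers the question, recorded as open in \cite[Section 2]{V-spectrum}, of whether symmetry follows from superstability. By \cite{Va-sym} and \cite{GVV}, in a $\mu$-superstable class with $\mu$-symmetry any two limit models over the same $A\in\K_\mu$ are isomorphic over $A$. Corollary \ref{symmetry} removes the symmetry hypothesis from that result as well, although for this last consequence we do rely on the theory of towers.

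\end{document}
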